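\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{itheorem}{Theorem}
\newtheorem*{icorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
\@addtoreset{theorem}{section}
\makeatother

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sHom}{\mathcal{H}\mathrm{om}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
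\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}

\title{Affine Charts and Quiver GIT for Varieties with Tilting Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a possibly singular scheme, projective over an affine base, with a tilting bundle $T$. Karmazyn proved that $X$ is a fine moduli space of semistable modules over $A=\End_X(T)^{\op}$ as soon as these modules correspond to the skyscraper sheaves on $X$. We give a short proof. Modules over an affine chart of $X$ form a full subcategory of $A$-modules, and membership of this subcategory is an open condition in families. The classifying morphism of a family is then the action of the coordinate ring of the chart on a line bundle.

We also give a short proof that the hypothesis holds for Van den Bergh's tilting bundles when the fibres have dimension at most one. This is the case used for flops and for rational surface singularities.
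\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
A tilting bundle $T$ on a scheme $X$ turns each point $x$ into a finite dimensional module over $A=\End_X(T)^{\op}$, namely the fibre of $T^\vee$ at $x$. Suppose that these are exactly the semistable modules for some dimension vector and stability condition. Then $X$ has the same points as King's moduli space \cite{King}, and one wants to know that the two agree as schemes.

For smooth $X$, Bergman and Proudfoot \cite{BP} compared the two spaces through their tangent spaces. Karmazyn \cite{Kar} settled the question with no restriction on the singularities, and applied the answer to morphisms with fibres of dimension at most one. This paper gives simpler proofs of his theorem and of that application, both in their original generality.

\subsection{Comparing Moduli Functors}
Let $\pi:X\to\Spec(R)$ be a projective morphism of finite type schemes over $\CC$, let $T$ be a tilting bundle on $X$, and present $A$ by a quiver with relations. Let $\cF_A$ be the moduli functor of $\theta$-semistable $A$-modules of dimension vector $d$. We do not assume that $d$ is indivisible or that $\theta$ is generic.

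\begin{itheorem}[Theorem \ref{Main} and Corollary \ref{Comparison}]
Suppose that the tilting equivalence restricts to a bijection between the skyscraper sheaves on $X$ and $\cF_A(\CC)$. Then:
\begin{itemize}
\item[i)] $X$ is a fine moduli space for $\cF_A$, with tautological bundle $T^\vee$.
\item[ii)] Tilting defines a natural isomorphism $\cF_X\to\cF_A$, where $\cF_X$ is the moduli functor of skyscraper sheaves on $X$.
\end{itemize}
\end{itheorem}

This is \cite[Theorem 4.0.1 and Corollary 1.2.1]{Kar}. The proof there is modelled on work of Sekiya and Yamaura \cite{SY}. It first obtains ii) by tilting on every product $X\times\Spec(B)$ and applying derived base change. It then shows that $X$ represents $\cF_X$, following Calabrese and Groechenig \cite{CG}. Along the way it uses a flatness criterion of Bridgeland and an affineness criterion of Rydh.

We prove i) directly, without forming $X\times\Spec(B)$ and without any of these tools. A family $M$ over $\Spec(B)$ is treated as one large $A$-module on which $B$ acts by endomorphisms. For a suitable affine open $U=\Spec(C)\subset X$, the functor
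\[
N\longmapsto T^\vee(U)\otimes_C N
\]
from $C$-modules to $A$-modules is fully faithful, and its image is cut out by the exactness of one finite complex $\Hom_A(P,-)$. For example, if $X=\mathbb P^1$ and $A$ is the Kronecker algebra, the image for a standard chart consists of the representations in which a given arrow is invertible. Exactness is an open condition, so locally $M$ comes from a $C$-module $N$. Counting ranks shows that $N$ is a line bundle over $B$, and the homomorphism $C\to\End_B(N)=B$ is the classifying morphism.

The same method shows that $X$ represents $\cF_X$ (Theorem \ref{Points}), and ii) follows.

\subsection{Applications}
The hypothesis on points is verified by the following result. The dimension vector $d_T$ and stability condition $\theta_T$ are those of \cite{Kar}, and are recalled in Section \ref{Stability}.

\begin{itheorem}[Theorem \ref{Curves}]
Suppose that the fibres of $\pi$ have dimension at most one, that $T$ is a sum of bundles of constant rank one of which is $\cO_X$, and that $T^\vee$ is globally generated. Then $X$ is the fine moduli space of $\theta_T$-stable $A$-modules of dimension vector $d_T$.
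\end{itheorem}

This contains \cite[Corollary 5.2.5]{Kar}, whose proof uses perverse coherent sheaves, the functor $\pi^!$, completion along a fibre and Serre vanishing. We replace these by the choice of one general map $\cO_X^{\oplus\rk T}\to T^\vee$.

\subsection{Related Work}
Several ingredients are borrowed. Detecting an open subset by a Koszul complex is standard; see B\"okstedt and Neeman \cite[Section 6]{BN}. Adriaenssens and Le Bruyn \cite{ALB} cover quiver moduli spaces by the loci on which a map of projective modules becomes invertible, using Schofield's universal localisation, and our charts are of a similar kind. The identity $\End_B(N)=B$ for a line bundle $N$ is also the last step in \cite{CG} and \cite{Kar}. Comparing a globally generated bundle with a trivial bundle is part of the proof of \cite[Theorem 5.2.4]{Kar}, which draws on \cite{VdB} and \cite[Section 8]{BKR}.

For quotient surface singularities, Craw, Ito and Karmazyn \cite{CIK} give a different proof of the application. Abdelgadir and Chan \cite{AC} recover stacks, without a smoothness assumption, from moduli of modules equipped with additional tensor data.

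\subsection{Outline}
Section \ref{Preliminaries} fixes definitions and states the standard facts that we use. Section \ref{Lemmas} constructs the classifying morphism, and Section \ref{Results} deduces the main theorem. Section \ref{Applications} treats one dimensional fibres. No result of \cite{Kar} is used in the proofs.

\section{Preliminaries}\label{Preliminaries}

\subsection{Geometric and Notational Preliminaries}
Schemes are of finite type over $\CC$, and \emph{point} means closed point. We fix a projective morphism $\pi:X\to\Spec(R)$, where $X$ need not be reduced or irreducible. The fibre of a coherent sheaf $M$ at a point $p$ is written $M|_p$.

Let $\mathfrak R$ be the category of finitely generated commutative $\CC$-algebras. For $B\in\mathfrak R$ and a $\CC$-algebra $C$ put $C^B=C\otimes_\CC B$. Modules are left modules, and are not assumed to be finitely generated. To \emph{shrink} around a point $p$ is to pass to an affine open neighbourhood of $p$. A morphism $g:\Spec(B)\to\Spec(C)$ makes $B$ into a $C^B$-module, which we denote by $B_g$. We use two elementary facts.
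\begin{itemize}
\item[(F1)] A perfect complex of $B$-modules whose derived fibre at $p$ is $\CC^n$, in degree zero, becomes isomorphic to $B^n$ after shrinking around $p$. Here $n=0$ is allowed. Indeed, near $p$ one can split off contractible summands until all differentials vanish at $p$.
\item[(F2)] For $B,C\in\mathfrak R$, a $C^B$-module $N$ which is free of rank one over $B$ is isomorphic to $B_g$ for a unique $g$. Indeed, the action of $C$ is a homomorphism $C\to\End_B(N)=B$.
\end{itemize}

\subsection{Derived Categories and Tilting}
We write $D(X)$ and $D(A)$ for the derived categories of all quasicoherent sheaves and of all $A$-modules, and $D^b(X)$ and $D^b(A)$ for the bounded derived categories of coherent sheaves and of finitely generated modules. A perfect complex $G$ \emph{generates} $D(X)$ if $\RR\Hom_X(G,\cG)=0$ implies $\cG=0$. Such a complex always exists \cite[Theorem 3.1.1]{BvdB}.

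A \emph{tilting bundle} is a vector bundle $T$ which generates $D(X)$ and has $\Ext^k_X(T,T)=0$ for $k\neq0$. Given one, we put
\[
V=T^\vee,\qquad A=\End_X(T)^{\op}=\End_X(V),\qquad \Phi=\RR\Hom_X(T,-)=\RR\Gamma(V\otimes-).
\]

\begin{theorem}[{\cite[Theorem 7.6]{HVdB}, \cite[Remark 1.9]{BH}}]\label{Tilting}
The functor $\Phi:D(X)\to D(A)$ is an $R$-linear equivalence with inverse $T\otimes^{\LL}_A(-)$. It restricts to an equivalence $D^b(X)\to D^b(A)$.
\end{theorem}

In both $D(X)$ and $D(A)$ the compact objects are the perfect complexes \cite[Theorem 3.1.1]{BvdB}, \cite[Section 5]{Keller}. Hence $\Phi$ takes a perfect complex to a bounded complex of finitely generated projective $A$-modules, up to isomorphism.

A \emph{point module} is an $A$-module isomorphic to $\Phi(\cO_x)=V|_x$ for some point $x\in X$. As $\Phi$ is an equivalence, point modules are nonzero, and different points give non-isomorphic modules.

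\subsection{Quiver Representation Moduli Functors}
A \emph{family} of $A$-modules over a scheme $S$ is a vector bundle $M$ with a $\CC$-algebra homomorphism $A\to\End_S(M)$. Over $\Spec(B)$ this is an $A^B$-module which is finitely generated and flat over $B$. We write $M\sim M'$ if $M'\cong M\otimes L$ as families for some line bundle $L$ on $S$. The sheaf of homomorphisms of families is denoted by $\sHom_A(M,M')$. Every morphism $g:S\to X$ gives a family $g^*V$, whose fibres are point modules.

Present $A$ by a quiver with relations, with trivial paths $e_i$. A finite dimensional module $M$ has \emph{dimension vector} $(\dim e_iM)_i$. Fix a dimension vector $d$ and integers $\theta(i)$ with $\sum\theta(i)d(i)=0$, and put $\theta(N)=\sum\theta(i)\dim e_iN$. A module of dimension vector $d$ is \emph{$\theta$-semistable} if $\theta(N)\geq0$ for all nonzero proper submodules $N$, and \emph{$\theta$-stable} if these inequalities are strict. The functor $\cF_A:\mathfrak R\to\mathfrak{Sets}$ is
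\[
\cF_A(B)=\left\{\begin{array}{c}\text{families over $\Spec(B)$ whose fibres are}\\ \text{$\theta$-semistable of dimension vector $d$}\end{array}\right\}\Big/\sim.
\]
The quiver GIT quotient corepresents $\cF_A$ \cite[Proposition 5.2]{King}, so any scheme representing $\cF_A$ is isomorphic to it. This is the only role that GIT plays.

\subsection{Geometric Moduli Functors}
For $B\in\mathfrak R$ let $q:X^B=X\times\Spec(B)\to X$ be the projection. Following \cite{Kar}, consider the objects $\cE\in D^b(X^B)$ such that:
\begin{itemize}
\item[a)] for each point $p\in\Spec(B)$, the derived restriction of $\cE$ to $X\times\{p\}$ is isomorphic to a skyscraper sheaf $\cO_x$;
\item[b)] for each perfect complex $\cP$ on $X$, the complex of $B$-modules $\RR\Hom_{X^B}(q^*\cP,\cE)$ is perfect.
\end{itemize}
The set $\cF_X(B)$ consists of these objects, up to isomorphism and tensoring by line bundles from $\Spec(B)$. Derived pullback makes $\cF_X$ a functor.

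\section{Preliminary Lemmas}\label{Lemmas}

We first describe the $A$-modules which come from an affine chart of $X$, and then apply the description to families.

\subsection{Affine Charts}
Let $s$ be a section of a line bundle $\cL$ on $X$, and let $j:X_s\to X$ be the inclusion of its non-vanishing locus. The morphism $j$ is an affine open immersion, so $j_*$ is exact and fully faithful on quasicoherent sheaves.

\begin{lemma}\label{Cone}
Let $G$ be a perfect complex generating $D(X)$, and let $K$ be the cone of $s:G\otimes\cL^{-1}\to G$. For $\cG\in D(X)$, the map $\cG\to j_*j^*\cG$ is an isomorphism if and only if $\RR\Hom_X(K,\cG)=0$.
\end{lemma}

\begin{proof}
Up to a shift, $\RR\Hom_X(K,\cG)$ is obtained by applying $\RR\Hom_X(G,-)$ to the cone of $s:\cG\to\cG\otimes\cL$. It therefore vanishes exactly when this map is an isomorphism. On an affine open set trivialising $\cL$, this says that $s$ acts bijectively on each cohomology module $H$ of $\cG$, or equivalently that $H\to H[1/s]$ is bijective.
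\end{proof}

For the rest of this section $T$ is a tilting bundle on $X$. A \emph{chart} is a nonempty affine open set $U=\Spec(C)$ of the form $X_s$ on which $V$ is free. Charts cover $X$, because the affine sets $X_s$ form a basis for the topology of a scheme with an ample line bundle. The rank of $V$ on a chart is positive, because point modules are nonzero. For a $C$-module $N$ put
\[
\Phi_U(N)=V(U)\otimes_CN.
\]
In particular $\Phi_U(B_g)=g^*V$ for any $g:\Spec(B)\to U$.

\begin{lemma}\label{Chart}
Let $U=\Spec(C)$ be a chart. There is a bounded complex $P$ of finitely generated projective $A$-modules such that, for all $B\in\mathfrak R$:
\begin{itemize}
\item[i)] $\Phi_U$ is a fully faithful functor from $C^B$-modules to $A^B$-modules.
\item[ii)] An $A^B$-module $M$ lies in its essential image if and only if the complex $\Hom_A(P,M)$ is exact.
\end{itemize}
\end{lemma}

\begin{proof}
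An action of $B$ on a module is a $\CC$-algebra homomorphism from $B$ to its endomorphism ring. A fully faithful $\CC$-linear functor identifies such actions, and also the maps which commute with them. So it is enough to treat $B=\CC$.

By adjunction $\Phi(j_*N)=V(U)\otimes_CN$ for any complex $N$ of $C$-modules. Both $j_*$ and $\Phi$ are fully faithful, which gives i).

For ii), take $K$ as in Lemma \ref{Cone} with $G=T$, and put $P=\Phi(K)$. Write $M=\Phi(\cG)$. Then $\Hom_A(P,M)$ computes $\RR\Hom_X(K,\cG)$, so it is exact if and only if $\cG\cong j_*N$ for some complex $N$ of $C$-modules. In that case $M\cong V(U)\otimes_CN$. As $V(U)$ is free and nonzero, $N$ has cohomology only in degree zero, so it is a module.
\end{proof}

\subsection{Families of Point Modules}
Part i) of Lemma \ref{Chart} gives the uniqueness of classifying morphisms, and part ii) gives their existence.

\begin{lemma}\label{Unique}
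Let $f,g:S\to X$ be morphisms such that the families $f^*V$ and $g^*V$ are locally isomorphic. Then $f=g$. Moreover $\sHom_A(g^*V,g^*V)=\cO_S$.
\end{lemma}

\begin{proof}
For each point $p\in S$ we have $V|_{f(p)}\cong V|_{g(p)}$, so $f(p)=g(p)$. Both claims are local, so we may assume that $S=\Spec(B)$ and that $f$ and $g$ map into one chart $\Spec(C)$, with $f^*V\cong g^*V$. Lemma \ref{Chart} i) gives $B_f\cong B_g$, so $f=g$ by (F2). It also gives $\End_{A^B}(g^*V)=\End_{C^B}(B_g)=B$.
\end{proof}

\begin{proposition}\label{Classify}
Let $M$ be a family of $A$-modules over $S$.
\begin{itemize}
\item[i)] If $M|_p$ is a point module, then on some open neighbourhood $W$ of $p$ we have $M|_W\cong g^*V$ for a morphism $g:W\to X$.
\item[ii)] If all fibres of $M$ are point modules, then $M\sim g^*V$ for a unique morphism $g:S\to X$.
\end{itemize}
\end{proposition}

\begin{proof}
i) We may assume that $S=\Spec(B)$. Let $M|_p\cong V|_x$, choose a chart $U=\Spec(C)$ containing $x$, and take $P$ as in Lemma \ref{Chart}. Then $\Hom_A(P,M)$ is a bounded complex of finitely generated projective $B$-modules. Its fibre at $p$ is $\Hom_A(P,V|_x)$, which is exact because $V|_x=\Phi_U(C/\mathfrak m_x)$. By (F1), after shrinking around $p$ the complex itself is exact. Hence $M\cong\Phi_U(N)$ for a $C^B$-module $N$.

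Let $r$ be the rank of $V$ on $U$. As a $B$-module $M\cong N^{\oplus r}$, so $N$ is finitely generated and projective over $B$. Since $\dim M|_p=r$, it has rank one at $p$. After shrinking again $N$ is free of rank one, so $N\cong B_g$ by (F2). Thus $M\cong g^*V$.

ii) The neighbourhoods in i) cover $S$. By Lemma \ref{Unique} the local morphisms agree on overlaps, so they define $g:S\to X$ with $g^*V$ locally isomorphic to $M$. By the same lemma $L=\sHom_A(g^*V,M)$ is a line bundle, generated locally by an isomorphism. Hence the evaluation map $g^*V\otimes L\to M$ is an isomorphism. Equivalent families are locally isomorphic, so $g$ is unique by Lemma \ref{Unique}.
\end{proof}

\section{Results}\label{Results}

The moduli description of $X$ is now immediate.

\begin{theorem}\label{Main}
Let $\pi:X\to\Spec(R)$ be a projective morphism of finite type schemes over $\CC$, let $T$ be a tilting bundle on $X$, and present $A=\End_X(T)^{\op}$ by a quiver with relations. Suppose that, for some $d$ and $\theta$, the equivalence $\Phi$ restricts to a bijection between the skyscraper sheaves on $X$ and $\cF_A(\CC)$. Then
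\[
\tau:\Hom(-,X)\to\cF_A,\qquad g\mapsto g^*T^\vee
\]
is a natural isomorphism. Thus $X$ is a fine moduli space for $\cF_A$ with tautological bundle $T^\vee$, and is isomorphic to the quiver GIT quotient.
\end{theorem}

\begin{proof}
By hypothesis $\cF_A(B)$ is the set of classes of families over $\Spec(B)$ whose fibres are point modules. So $\tau$ is well defined, and it is bijective by Proposition \ref{Classify} ii). It is natural because it is given by pullback.
\end{proof}

The same proof applies if $\cF_A$ is defined using stable modules.

It remains to compare $\cF_A$ with $\cF_X$. For this we repeat the argument of Proposition \ref{Classify} i) with sheaves in place of modules. The result is \cite[Theorem 4.0.3]{Kar}, a variant of a theorem in \cite{CG}, and it needs no tilting bundle. For $g:\Spec(B)\to X$ let $\Gamma_g:\Spec(B)\to X^B$ be the graph, which is a closed immersion.

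\begin{theorem}\label{Points}
Let $\pi:X\to\Spec(R)$ be a projective morphism of finite type schemes over $\CC$. Then $\mu:g\mapsto\Gamma_{g*}B$ is a natural isomorphism $\Hom(-,X)\to\cF_X$.
\end{theorem}

\begin{proof}
The sheaf $\Gamma_{g*}B$ is flat over $B$ and its formation commutes with base change, so it satisfies a). It satisfies b) because $\RR\Hom_{X^B}(q^*\cP,\Gamma_{g*}B)$ is the dual of $\LL g^*\cP$. Thus $\mu$ is a natural transformation. It is injective because the graph is the schematic support of any sheaf equivalent to $\Gamma_{g*}B$.

Let $\cE$ satisfy a) and b), and put $H(\cP)=\RR\Hom_{X^B}(q^*\cP,\cE)$. Fix a point $p\in\Spec(B)$, over which $\cE$ restricts to $\cO_x$. By the projection formula the perfect complex $H(\cP)$ has derived fibre $\RR\Hom_X(\cP,\cO_x)$ at $p$. Choose an affine open set $X_s=\Spec(C)$ containing $x$, and take $K$ as in Lemma \ref{Cone} for any perfect generator $G$. By (F1), after shrinking around $p$,
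\[
H(K)=0\qquad\text{and}\qquad H(\cO_X)\cong B.
\]
Now apply Lemma \ref{Cone} to $q_*\cE$. As $q$ is affine, the first equation shows that $\cE$ is the pushforward of its restriction to $X_s\times\Spec(B)$, which is a complex $N$ of $C^B$-modules. The second shows that $N$ is a module, free of rank one over $B$. By (F2), $\cE$ is the structure sheaf of a graph.

This holds near every point $p$. So the original $\cE$ is a sheaf, its schematic support maps isomorphically to $\Spec(B)$, and it is invertible on that support. That is, $\cE\cong\Gamma_{g*}L$ for a morphism $g$ and a line bundle $L$, and $\mu$ is surjective.
\end{proof}

\begin{corollary}\label{Comparison}
Under the hypotheses of Theorem \ref{Main}, the rule $\cE\mapsto\RR\Hom_{X^B}(q^*T,\cE)$ defines a natural isomorphism $\eta:\cF_X\to\cF_A$.
\end{corollary}

\begin{proof}
By Theorem \ref{Points} each $\cE$ has the form $\Gamma_{g*}L$. By adjunction the rule sends it to the $A^B$-module $g^*T^\vee\otimes L$. So $\eta$ is well defined and equals $\tau\circ\mu^{-1}$.
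\end{proof}

\begin{remark}
Suppose only that all point modules lie in $\cF_A(\CC)$, and that a scheme $\mathcal M$ represents $\cF_A$. Proposition \ref{Classify} ii) identifies $X$ with the subfunctor of families of point modules, and part i) shows that this subfunctor is open. Hence $X\to\mathcal M$ is an open immersion. Compare \cite[Theorem 2.4]{BP}, where $X$ is smooth, and \cite[Corollary 5.1.5]{Kar}, which gives a monomorphism.
\end{remark}

\section{Applications}\label{Applications}

In this section $T=\bigoplus_{i=0}^nE_i$ is a tilting bundle of rank $r$, where each $E_i$ has constant rank and $E_0=\cO_X$. We present $A$ so that the trivial path $e_i$ is the idempotent of the summand $E_i$.

\subsection{Dimension Vectors and Stability}\label{Stability}
As in \cite{Kar}, define
\[
d_T(i)=\rk E_i,\qquad\theta_T(0)=1-r,\qquad\theta_T(i)=1\quad(i\neq0).
\]
Note that $Ae_0=\Hom_X(\cO_X,V)=\Gamma(V)$. The following description of stability is well known; see \cite[Section 2]{CIK}.

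\begin{lemma}\label{Cyclic}
Let $M$ have dimension vector $d_T$, and let $m$ span $e_0M$. Then $M$ is $\theta_T$-semistable if and only if it is $\theta_T$-stable, if and only if the map $\Gamma(V)\to M$, $v\mapsto vm$, is surjective.
\end{lemma}

\begin{proof}
A nonzero proper submodule $N$ has $\theta_T(N)=\dim N-r\dim e_0N$. This is positive if $m\notin N$ and negative if $m\in N$. So each of the three conditions says that $m$ generates $M$.
\end{proof}

\subsection{One Dimensional Fibres}
We now check the hypothesis of Theorem \ref{Main}. The support of a complex means the union of the supports of its cohomology sheaves. If $\mathcal C\in D^b(X)$ has finite support then these sheaves have no higher cohomology, so
\begin{equation}\label{Finite}\tag{$\dagger$}
H^k(\RR\Gamma(\mathcal C))=\Gamma(\cH^k(\mathcal C))\quad\text{for all }k.
\end{equation}

\begin{theorem}\label{Curves}
Suppose that the fibres of $\pi$ have dimension at most one and that $V=T^\vee$ is globally generated. Then the $\theta_T$-semistable modules of dimension vector $d_T$ are stable, and are exactly the point modules. Hence $X$ is their fine moduli space, with tautological bundle $T^\vee$.
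\end{theorem}

\begin{proof}
Each $V|_x$ has dimension vector $d_T$. It is stable by Lemma \ref{Cyclic}, as evaluation $\Gamma(V)\to V|_x$ is surjective.

Conversely, let $M$ be semistable of dimension vector $d_T$, and write $M=\Phi(\cG)$ with $\cG\in D^b(X)$. Then
\[
\RR\Gamma(V\otimes\cG)=M,\qquad\RR\Gamma(\cG)=e_0M=\CC m.
\]
Let $Z$ be the support of $\cG$, with its reduced structure. It is enough to show that $Z$ is finite, since then \eqref{Finite} shows that $\cG$ is a sheaf of length one.

The ring $R$ acts centrally, so it preserves the line $\CC m$, and a maximal ideal $\mathfrak m_y\subset R$ annihilates $M=Am$. As $\Phi$ is an $R$-linear equivalence, $\mathfrak m_y$ annihilates $\cG$. So $Z\subset\pi^{-1}(y)$, and $Z$ is projective over $\CC$ of dimension at most one.

Choose a point $x_k$ on each irreducible component of $Z$. Some finite dimensional subspace of $\Gamma(V)$ surjects onto each of the $r$-dimensional spaces $M$ and $V|_{x_k}$, and $r$ general elements of it map to a basis of each. These sections define a map $\sigma:\cO_X^{\oplus r}\to V$. Consider
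\[
\sigma\otimes\cG:\cG^{\oplus r}\longrightarrow V\otimes\cG.
\]
Its cone is supported on $Z\cap\{\det\sigma=0\}$, which is finite because it misses every $x_k$. Applying $\RR\Gamma$ to $\sigma\otimes\cG$ gives the map $(\CC m)^{\oplus r}\to M$, which is an isomorphism by the choice of $\sigma$. By \eqref{Finite} the cone is zero.

Therefore $\sigma\otimes\cH$ is an isomorphism for every cohomology sheaf $\cH$ of $\cG$. At each point $x\in Z$ some $\cH|_x$ is nonzero, so $\sigma|_x$ is invertible. Thus $V$ is trivial on $Z$. An irreducible component of $Z$ is a projective variety, so in this trivialisation $A$ acts on it by constant matrices. All points of the component then give isomorphic point modules, so the component is a single point. Hence $Z$ is finite.

The last assertion follows from Theorem \ref{Main}.
\end{proof}

Suppose that $\pi$ has fibres of dimension at most one and that $\RR\pi_*\cO_X\cong\cO_{\Spec(R)}$. Van den Bergh \cite[Theorem A and Proposition 3.2.7]{VdB} shows that the category ${}^0\mathrm{Per}(X/R)$ of perverse coherent sheaves has a projective generator with $\cO_X$ as a summand, and that every projective generator is a tilting bundle with globally generated dual. So Theorem \ref{Curves} gives the following.

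\begin{corollary}[{\cite[Corollary 5.2.5]{Kar}}]\label{Perverse}
In this situation let $T_0$ be a projective generator of ${}^0\mathrm{Per}(X/R)$, decomposed as at the start of this section. Then $X$ is the fine moduli space of $\theta_{T_0}$-stable $\End_X(T_0)^{\op}$-modules of dimension vector $d_{T_0}$, with tautological bundle $T_0^\vee$.
\end{corollary}

\subsection{Examples: Flops and Rational Surface Singularities}
Corollary \ref{Perverse} applies to the minimal resolution of any affine rational surface singularity, and to both sides of the flops considered in \cite[Section 4.4]{VdB}. The moduli constructions in \cite[Sections 5.3 and 5.4]{Kar} are deduced from this corollary, and those deductions need no change.

\end{document}
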